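\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Sc}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\Le}{\mathcal L}
\newcommand{\Ho}{\mathrm H}
\newcommand{\rs}{\mathrm{rs}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ep}{ep}
\DeclareMathOperator{\ind}{ind}
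\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Invariant distributions on the nilpotent cone]{Invariant distributions on the nilpotent cone of a $p$-adic symmetric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rader and Rallis expanded the spherical characters of a $p$-adic symmetric space in terms of the invariant distributions supported on the nilpotent cone. In contrast with the group case, these distributions are not counted by the nilpotent orbits, nor by the orbits that carry an invariant measure.

In this paper we compute the dimension and the homogeneity degrees of this space of distributions for every pair that is nice in the sense of Sekiguchi, in particular for every split pair. We also compute the dimension for the pairs
$$(GL(W\oplus E),GL(W)\times GL(E)) \quad\text{and}\quad (O(W\oplus E),O(W)\times O(E))$$
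with arbitrary $W$ and $E$. There is no restriction on $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{RR} Rader and Rallis extended the local character expansion of Howe and Harish-Chandra to a $p$-adic symmetric pair $(G,H)$. Let $V$ be the tangent space to $G/H$ at the base point, and let $J$ be the space of $H$-invariant distributions on $V$ supported on the nilpotent cone. They proved that near the base point every spherical character is the Fourier transform of an element of $J$. This leaves the problem of determining $J$, and first of all its dimension, which is the number of terms in the expansion.

In the group case the nilpotent orbital integrals form a basis of $J$, by the theorem of Deligne and Rao \cite{Rao}. For a symmetric pair an orbit may have no invariant measure, and if it has one, the measure may have no invariant extension to the closure. For example, the pair $(GL_4,GL_2\times GL_2)$ has ten nilpotent orbits, eight of them carry an invariant measure, and we will see that $\dim J=5$.

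In this paper we find $\dim J$, together with the homogeneity degrees of the elements of $J$, for all nice pairs. These are the quasi-split pairs with reduced restricted root system. For a split pair the answer is
$$\dim J=\sum_{e}\ep(H_e).$$
Here $e$ runs over the nilpotent orbits, and $\ep(H_e)$ is an Euler characteristic which is read off from the Weyl group of the stabilizer. For the other nice pairs there are correction terms of the same kind, coming from Levi subgroups.

We then treat two families of pairs most of which are not nice. For $(GL_{m+n},GL_m\times GL_n)$ with $m\le n$ we show that $\dim J$ is the number of bipartitions of $m$. For $(O(W\oplus E),O(W)\times O(E))$ it is the number of nilpotent orbits all of whose Jordan blocks have odd size. We do not obtain a formula for an arbitrary symmetric pair. For instance, $(Sp_{2m+2n},Sp_{2m}\times Sp_{2n})$ and $(SO_{2n},GL_n)$ are not covered in general.

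The closest earlier results that we know construct the distributions one family at a time. Guo \cite{Guo} treated $GL_{2n}(F)/GL_n(F')$, with $F'/F$ quadratic, where every orbit contributes. Xue \cite{Xue} treated $(GL_{2n},GL_n\times GL_n)$ for distributions twisted by a non-trivial quadratic character. Germ expansions and further examples are given in \cite{RR} and \cite{Fli}.

We do not construct the distributions. The obstructions to extending the measures lie in the first homology of the stabilizers. Thus the orbits determine the Euler characteristic of the $H$-homology of the Schwartz space of the nilpotent cone, whereas $J$ is dual to the homology in degree zero. We express the homology in all degrees through cuspidal functions on Levi subgroups, and this allows us to isolate degree zero. The proof is by Harish-Chandra descent. At the nilpotent cone we play the Weil representation against the weights of an $sl_2$-triple. For distributions this argument is due to \cite{RS,JR,AG1}, and we use the notion of defect from \cite{AG2}. We apply it to homology classes and to the cokernel of parabolic descent. Higher orbital integrals were introduced for groups in \cite{BB}, and the filtration by cuspidal functions is modelled on the one used for groups in \cite{Art}.

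\subsection{Structure of the paper}$ $\\
Section \ref{Prel} fixes the terminology and collects the facts that we need on smooth homology and on the Weil representation.

Section \ref{Main} states the results and reduces them to the later sections.

Section \ref{Def} bounds the homogeneity degrees that occur on the nilpotent cone.

Section \ref{Orb} defines higher orbital integrals and proves their descent properties.

Section \ref{Str} describes the homology of the Schwartz space of a nice pair.

Section \ref{Comp} deals with the linear and the orthogonal families.

\section{Preliminaries and notations}\label{Prel}

\begin{itemize}
\item $F$ is a non-archimedean local field of characteristic zero. Algebraic groups, tori and cocharacters are defined over $F$, and vector spaces are identified with their $F$-points.
\item $\Sc(X)$ is the space of locally constant compactly supported complex functions on $X$.
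\item A subscript $x$ on a group or a Lie algebra indicates the stabilizer of $x$.
\item A \textbf{group of algebraic type} is an open subgroup of finite index in the group of $F$-points of a linear algebraic group. It contains all the unipotent elements. By its tori we mean those of the algebraic group.
\end{itemize}

\subsection{Symmetric pairs}\label{Sym}

\begin{definition}
A \textbf{symmetric pair} consists of a connected reductive group $G$, an automorphism $\theta$ with $\theta^2=1$, and an open subgroup $H\subset G^\theta(F)$ of finite index. We write $\g=\h\oplus V$ for the eigenspace decomposition and $\N$ for the set of nilpotent elements of $V$. We denote by $J$ the space of $H$-invariant functionals on $\Sc(\N)$.
\end{definition}

We use the same notation for the disconnected pair $(O(W\oplus E),O(W)\times O(E))$. We have $V=Z\oplus V'$, where $Z$ is central in $\g$ and $V'=V\cap[\g,\g]$. For a $\theta$-stable connected reductive subgroup $L$ we put $H_L=H\cap L(F)$, $V_L=V\cap\fl$ and $\N_L=\N\cap \fl$. If $y\in V$ is semisimple then $G_y$ is such a subgroup, and we write $V_y$ for $V_{G_y}$.

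The group $H$ has finitely many orbits on $\N$, and every $e\in\N$ belongs to an $sl_2$-triple $(e,h,f)$ with $h\in\h$ and $f\in V$ (see \cite{KoR,AG1}). For $e=0$ we take $h=f=0$.

\begin{notation}
Put $d(e):=\tr(\ad h|_{\h_e})$. The same number computed in $L$ is denoted by $d_L(e)$.

Fix $t\in F^\times$ with $|t|<1$ such that $\lambda(t)\in H$ for all cocharacters $\lambda$ of $G^\theta$. A suitable power of a uniformizer will do. Define $(T\phi)(v):=\phi(t^2v)$. If $T$ acts on a finite dimensional space $M$ with eigenvalues of the form $|t|^{-j}$, and $M_j$ are the generalized eigenspaces, we put $\dim_uM:=\sum_j u^j\dim M_j$.
\end{notation}

\begin{definition}
Let $V^{\rs}$ be the set of elements of $V$ that are regular semisimple in $\g$. The pair is called \textbf{nice} if\\
(i) $V^{\rs}\neq\emptyset$, so that the centralizer of a Cartan subspace $\fc\subset V$ is a Cartan subalgebra, and\\
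(ii) over $\overline F$, no line in $\fc^*$ contains the restrictions of more than four roots of this subalgebra.

The pair is called \textbf{split} if $V$ contains a Cartan subalgebra of $\g$.
\end{definition}

This is the class introduced in \cite{Sek}, see also \cite{LS}. Over $\overline F$ the irreducible nice pairs are the split pairs, the pairs $(\g\times\g,\g)$, and
$$(sl_{2n},s(gl_n\times gl_n)),\qquad (so_{2n+2},so_{n+2}\times so_n),\qquad (e_6,sl_6\times sl_2).$$
For the rest of this subsection the pair is nice.

\begin{definition}
For $L$ as above, let $A_L$ be the maximal $F$-split torus in the center of $L$ that is fixed pointwise by $\theta$, and let $\fa_L:=X_*(A_L)\otimes\C$. For $x\in V^{\rs}$ and $L=G_x$ we write $A_x$ and $\fa_x$. We call $x$ \textbf{elliptic} if $A_x=A_G$.

A Levi subgroup is called \textbf{relevant} if it is the centralizer of a subtorus of some $A_x$. The set of relevant Levi subgroups is denoted by $\Le(G)$.
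\end{definition}

We will use the following consequences of the definitions. Let $L\in\Le(G)$.
\begin{itemize}
\item The Cartan subspaces of $V_L$ and of $V_y$ are Cartan subspaces of $V$. Hence $L$ and $G_y$ define nice pairs.
\item $L$ is the centralizer of $A_L$, and $\Le(L)=\{L'\in\Le(G)\,|\,L'\subset L\}$.
\item If $A\subset A_L$ is a subtorus then $L/A$, with the image of $H_L$, is a nice pair with the same space $V_L$. Its relevant Levi subgroups are the $L'/A$ with $L'\in\Le(L)$, and $A_{L'/A}=A_{L'}/A$.
\item An element $x\in V^{\rs}$ lies in $V_L$ if and only if $A_L\subset A_x$. It is elliptic in exactly one relevant Levi subgroup, the centralizer of $A_x$.
\end{itemize}

\begin{definition}
A \textbf{chain} is a sequence $\sigma=(L_0\supsetneq\dots\supsetneq L_k)$ in $\Le(G)$, with $k\ge0$. We put $|\sigma|:=k$, $A_\sigma:=A_{L_0}$ and $L_\sigma:=L_k$. We denote by $H_\sigma$ the stabilizer of $\sigma$ in $H$. Quotients by $A_\sigma(F)\cap H$ are written as quotients by $A_\sigma$.
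\end{definition}

The group $H_\sigma$ contains $H_{L_\sigma}$ as a normal subgroup of finite index. There are finitely many chains up to $H$-conjugacy, since $A_{L_\sigma}$ can be moved into a fixed maximal $F$-split torus of $G^\theta$.

\subsection{Smooth homology}$ $\\
We denote by $\Ho_i(K,\cdot)$ the derived functors of coinvariants on the category of smooth representations of an $l$-group $K$, see \cite{Cas,BB}. They commute with direct limits. For a closed subgroup $K'$, let $\ind_{K'}^K$ be compact induction twisted by the densities on $K/K'$. Shapiro's lemma gives an isomorphism
$$\Ho_i(K,\ind_{K'}^K\pi)\cong\Ho_i(K',\pi).$$
It is given by integration in degree zero, it is transitive, and it commutes with connecting maps.

For $K$ of algebraic type, choose a maximal $F$-split torus $S$. Put $\fs:=X_*(S)\otimes\C$ and $W_K:=N_K(S)/Z_K(S)$.

\begin{lemma}\label{HomGr}
Let $K$ be of algebraic type.\\
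(i) If $\nu$ is a smooth character of $K$ and $|\nu|\ne1$, then $\Ho_i(K,\nu)=0$ for all $i$.\\
(ii) $\Ho_i(K,\C)\cong(\Lambda^i\fs)^{W_K}$.
\end{lemma}
\begin{proof}
Coinvariants under a unipotent group and under a finite group are exact. So we may assume that the algebraic group is connected and reductive. Let $K^+$ be the subgroup generated by the unipotent elements. It acts on the Bruhat--Tits building with compact open stabilizers, and a chamber is a fundamental domain. Hence $\Ho_i(K^+,\C)=0$ for $i>0$. The group $K/K^+$ is compact modulo a lattice $\Gamma$ in the split center.

If $|\nu|\ne1$ then $\nu$ is non-trivial on the central subgroup $\Gamma$, which gives (i). We also get $\Ho_i(K,\C)=\Lambda^i(\Gamma\otimes\C)$. This is (ii), since a real reflection group without fixed vectors has no invariants in the positive exterior powers.
\end{proof}

\begin{definition}
For $K$ of algebraic type we put $\ep(K):=0$ if $K$ is not unimodular, and otherwise
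$$\ep(K):=\frac1{|W_K|}\sum_{w\in W_K}\det(1-w\,|\,\fs)=\sum_i(-1)^i\dim(\Lambda^i\fs)^{W_K}.$$
\end{definition}

\begin{remark}\label{EPex}
If $K$ has a non-trivial positive smooth character then $W_K$ fixes a non-zero functional on $\fs$, so $\ep(K)=0$. If the reductive quotient of $K$ is a product of full orthogonal groups, or of unitary groups, then $K$ is unimodular and $W_K$ is a reflection group without fixed vectors. In that case $\Ho_i(K,\C)=0$ for $i>0$, and $\ep(K)=1$.
\end{remark}

The next lemma is a form of Bernstein's localization principle.

\begin{lemma}\label{Loc}
Let a linear algebraic group with group of $F$-points $K$ act on a variety $X$. Let $\mathcal E$ be a $K$-equivariant complex line bundle on $X(F)$, and fix $i$. If $\Ho_i(K,\Sc(O,\mathcal E))=0$ for every $K$-orbit $O$, then $\Ho_i(K,\Sc(X(F),\mathcal E))=0$.
\end{lemma}
\begin{proof}
By Rosenlicht's theorem, Noetherian induction and the long exact sequence, we may assume that there is a geometric quotient $q:X\to Y$. The $F$-points of a fiber form finitely many open $K$-orbits, so their $i$-th homology vanishes. This homology is the direct limit of the homologies of the sets $q^{-1}(\omega)$, where $\omega$ runs over the compact open neighborhoods of the point. Thus any class vanishes over a neighborhood of each point of $Y(F)$. Since it is supported over a compact set, it is zero.
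\end{proof}

\subsection{The Weil representation}\label{Weil}$ $\\
Fix a non-trivial additive character $\psi$ of $F$. Let $Mp_2$ be the metaplectic double cover of $SL_2(F)$, and let $\tau\in Mp_2$ be a lift of $\operatorname{diag}(t^2,t^{-2})$. For a quadratic space $(U,B)$, the group $Mp_2$ acts smoothly on $\Sc(U)$ and commutes with $O(U)$. We need the following properties, see \cite{MVW}.
\begin{itemize}
\item The upper triangular unipotent elements act by multiplication by the functions $\psi(bB(v,v))$, $b\in F$.
\item $\tau$ acts by $\gamma|t|^{\dim U}T$, where $|\gamma|=1$.
\item Let $U=U_-\oplus U_0\oplus U_+$, where $U_\pm$ are dual isotropic subspaces orthogonal to $U_0$. Then the map $\Sc(U)\to\Sc(U_0)$ given by $\phi\mapsto\int_{U_+}\phi(\cdot+v)dv$ is $Mp_2$-equivariant.
\end{itemize}

\section{Main results}\label{Main}
\setcounter{lemma}{0}

\begin{theorem}\label{ThmNice}
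For every nice symmetric pair,
$$\dim_uJ=\sum_{\sigma}(-1)^{|\sigma|}\sum_{e}\ep\big((H_\sigma)_e/A_\sigma\big)\;u^{\,d_{L_\sigma}(e)+\dim V-\dim V_{L_\sigma}}.$$
Here $\sigma$ runs over the chains modulo $H$, and $e$ runs over $\N_{L_\sigma}$ modulo $H_\sigma$. In particular, $\dim J$ is the value of the right-hand side at $u=1$.
\end{theorem}
\begin{proof}
For a chain $\sigma=(L_0\supsetneq\dots\supsetneq L_k)$ put
$$\chi(\sigma):=u^{\dim V-\dim V_{L_\sigma}}\sum_i(-1)^i\dim_u\Ho_i\big(H_\sigma/A_\sigma,\Sc(\N_{L_\sigma})\big).$$
By Lemma \ref{Orbit} below, $\chi(\sigma)$ is the inner sum in the theorem.

Now apply Corollary \ref{Stalk} below to the pair $L_\sigma/A_\sigma$, and take invariants under the finite group $H_\sigma/H_{L_\sigma}$. With the spaces $P_L$ of that corollary, we obtain
$$\chi(\sigma)=\sum_{L}u^{\dim V-\dim V_L}\sum_i(-1)^i\dim_u\big(\Lambda^i(\fa_L/\fa_{L_0})\otimes P_L\big)^{H_\sigma\cap N_H(L)},$$
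where $L$ runs over $\Le(L_\sigma)$ modulo $H_\sigma$. Thus $\sum_\sigma(-1)^{|\sigma|}\chi(\sigma)$ is a sum over the $H$-classes of pairs $(\sigma,L)$ with $L\subset L_\sigma$.

Define an involution on the pairs with $L\ne L_0$ as follows. If $L=L_\sigma$, remove it from $\sigma$, and otherwise append it to $\sigma$. This changes the parity of $|\sigma|$ and preserves $L_0$, $L$ and $H_\sigma\cap N_H(L)$. So these terms cancel. The remaining terms have $\sigma=(L)$, and their sum is
$$\sum_{L\in\Le(G)/H}u^{\dim V-\dim V_L}\dim_uP_L^{N_H(L)}.$$
By Corollary \ref{Stalk} for $G$, this equals $\dim_u\Ho_0(H,\Sc(\N))=\dim_uJ$.
\end{proof}

For a split pair all the tori $A_x$ are trivial and there is only one chain.

\begin{corollary}\label{CorSplit}
For every split symmetric pair, $\dim_uJ=\sum_{e\in\N/H}\ep(H_e)\,u^{d(e)}$.
\end{corollary}

\begin{corollary}$ $\\
(i) For $(GL_n,O_n)$, with any quadratic form, $\dim J$ is the number of nilpotent orbits.\\
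(ii) For $(Sp_{2n},GL_n)$, $\dim J$ is the number of nilpotent orbits all of whose Jordan blocks have even size.
\end{corollary}
\begin{proof}
In (i) the reductive quotient of $H_e$ is a product of orthogonal groups, one for each block size. In (ii) each even size contributes two orthogonal groups, and each odd size contributes a general linear group. Now use Remark \ref{EPex}.
\end{proof}

A \textbf{bipartition} of $m$ is an ordered pair of partitions whose sizes add up to $m$.

\begin{theorem}\label{ThmGL}
Let $W$ and $E$ be vector spaces with $\dim W\le\dim E$. For the pair $(GL(W\oplus E),GL(W)\times GL(E))$, $\dim J$ is the number of bipartitions of $\dim W$.
\end{theorem}
\begin{proof}
The case $\dim W=\dim E$ is Proposition \ref{GLnn} below. By Proposition \ref{GLmn}, the dimension does not depend on $E$.
\end{proof}

\begin{theorem}\label{ThmO}
Let $W$ and $E$ be quadratic spaces. For the pair $(O(W\oplus E),O(W)\times O(E))$ we have $\dim_uJ=\sum_eu^{d(e)}$, where $e$ runs over the nilpotent orbits all of whose Jordan blocks on $W\oplus E$ have odd size.
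\end{theorem}
\begin{proof}
By Proposition \ref{OVan} below, $\Ho_i(H,\Sc(\N))=0$ for $i>0$. By Lemma \ref{Orbit} we get $\dim_uJ=\sum_{e\in\N/H}\ep(H_e)u^{d(e)}$. Each odd block size contributes two orthogonal groups to the reductive quotient of $H_e$, and each even size contributes a general linear group. Now use Remark \ref{EPex}.
\end{proof}

\begin{remark}
For hermitian spaces and $H=U(W)\times U(E)$ there are no obstructions. The reductive quotients of the stabilizers are products of unitary groups. By Remark \ref{EPex} and the long exact sequence, $\dim J$ is the number of nilpotent orbits.
\end{remark}

\section{Defects and homogeneity degrees}\label{Def}

\subsection{The homology of a nilpotent orbit}

\begin{lemma}\label{Orbit}
Consider any symmetric pair. Let $K$ be a group of algebraic type that acts linearly on $V$, preserves $\N$, and contains $H$ as a normal subgroup of finite index. Then $\Ho_*(K,\Sc(\N))$ is finite dimensional, the eigenvalues of $T$ on it are among the numbers $|t|^{-d(e)}$, and
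$$\sum_i(-1)^i\dim_u\Ho_i(K,\Sc(\N))=\sum_{e\in\N/K}\ep(K_e)\,u^{d(e)}.$$
\end{lemma}
\begin{proof}
The space $\Sc(\N)$ has a finite filtration with quotients $\Sc(Ke)$. By Shapiro's lemma, $\Ho_*(K,\Sc(Ke))=\Ho_*(K_e,\delta)$, where $\delta$ is the dual of the line of densities on $\h/\h_e$. The character $\delta$ is trivial exactly when $K_e$ is unimodular. By Lemma \ref{HomGr}, the Euler characteristic of this homology is $\ep(K_e)$.

It remains to show that $T$ acts on it by $|t|^{-d(e)}$. For this we may take $K=H$. Let $\lambda$ be the cocharacter defined by $h$, and let $a=\lambda(t)\in H$. Then $ae=t^2e$, so $T$ acts on $\Sc(H/H_e)$ as right translation by $a$. Under Shapiro's isomorphism this becomes conjugation by $a$ on $H_e$, combined with the action of $a$ on $\delta$. The conjugation is trivial on the reductive quotient of $H_e$, which is the centralizer of the triple. The action on $\delta$ is by $|\det(a|_{\h/\h_e})|=|t|^{-d(e)}$.
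\end{proof}

\subsection{Defects}$ $\\
Following \cite{AG2}, grade $sl_2$ modulo $2$ by declaring $h$ even and $e,f$ odd. The \textbf{defect} of a graded representation $\pi=\pi_0\oplus\pi_1$ is $\tr(h|_{\pi_0\cap\ker e})-\dim\pi_1$. It is additive, and the defect of $\g$ is $d(e)-\dim V$.

The following inequality is due to Sekiguchi \cite{Sek}. See also \cite{LS}, and \cite[\S5.2]{Aiz} for its formulation in terms of defects.

\begin{theorem}\label{SekIn}
Let $\g\ne0$ be semisimple, with a nice involution, over an algebraically closed field of characteristic zero. If $e\in\N$ commutes with no non-zero semisimple element of $V$, then $d(e)<\dim V$.
\end{theorem}

\begin{corollary}\label{Neg}
If the pair is nice and $G$ is not a torus, then $d(e)<\dim V'$ for all $e\in\N$.
\end{corollary}
\begin{proof}
We may pass to $\overline F$ and assume that $\g$ is semisimple. We use induction on $\dim\g$. By Theorem \ref{SekIn} we may assume that $e$ commutes with a semisimple $s\in V$, $s\ne0$. Choose the triple in $[\g_s,\g_s]$. Then
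$$\g=\mathfrak z(\g_s)\oplus[\g_s,\g_s]\oplus[s,\g]$$
as a graded representation. The first summand is trivial and contains the odd vector $s$, so its defect is negative. The second has defect $\le0$ by induction.

On the third summand, $\ad s$ is an odd automorphism that commutes with $sl_2$. Therefore its irreducible constituents come in pairs, with the same highest weight $\mu$ and opposite parities. Each such pair has defect $\mu-(\mu+1)=-1$, as in \cite[\S4]{AG2}.
\end{proof}

\section{Higher orbital integrals}\label{Orb}

In this section and the next one the pair is nice.

\subsection{Definition}$ $\\
Fix a Haar measure on $H$. Let $x\in V^{\rs}$. The group $H_x$ lies in the torus $G_x$, so $\Ho_i(H_x,\C)=\Lambda^i\fa_x$. Give the maximal compact subgroup of $H_x$ volume $1$. This identifies $\Sc(Hx)$ with $\ind_{H_x}^H\C$. Restriction to the closed orbit $Hx$ and Shapiro's lemma now give a map
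$$O_x:\Ho_i(H,\Sc(V))\to\Lambda^i\fa_x.$$
For $i=0$ it is the usual orbital integral.

\begin{notation}
Put $D(x):=\det(\ad x|_{\g/\g_x})$ and $\Phi(c)(x):=|D(x)|^{1/4}O_x(c)$. Thus $\Phi(c)$ is an $H$-equivariant function on $V^{\rs}$ whose value at $x$ lies in $\Lambda^i\fa_x$. We denote by $I^i(G)$ the image of $\Phi$ in degree $i$. We denote by $C(G)\subset I^0(G)$ the subspace of \textbf{cuspidal} functions, meaning those that vanish at all non-elliptic elements.
\end{notation}

The map $\Phi$ is linear over the algebra $\mathcal O$ of $H$-invariant locally constant functions on $V$. It commutes with the automorphisms of the pair.

\begin{lemma}\label{Contr}
If $\Phi(c)\in I^i(G)$ vanishes at all non-elliptic elements, then it lies in $\Lambda^i\fa_G\otimes C(G)$. Its coordinates are the images under $\Phi$ of classes obtained from $c$ by natural transformations $\Ho_i(H,\cdot)\to\Ho_0(H,\cdot)$, which do not depend on $c$.
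\end{lemma}
\begin{proof}
A smooth homomorphism $\ell:H\to\C$ defines an extension of the trivial representation by itself. Tensoring with it gives natural connecting maps $\iota_\ell:\Ho_j(H,\cdot)\to\Ho_{j-1}(H,\cdot)$. They commute with Shapiro's isomorphism. On $\Ho_j(H_x,\C)=\Lambda^j\fa_x$ the map $\iota_\ell$ is contraction with $\ell$, up to a sign depending only on $j$.

Take for $\ell$ the valuations of the rational characters of $G$. Their restrictions span $\fa_G^*$. Hence at elliptic points the $i$-fold contractions give the coordinates of $\Phi(c)$, and at the other points they vanish.
\end{proof}

\subsection{Semisimple descent}$ $\\
Fix a faithful representation of $G$, and use it also for the subgroups of $G$. Let $q(x)$ be the characteristic polynomial of $x\in V$. For a semisimple $y\in V$ put
$$\Omega_y(\epsilon):=\{y+v\;|\;v\in V_y,\text{ all eigenvalues of $v$ have absolute value }<\epsilon\}.$$
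This set is $H_y$-invariant, open and closed in $V_y$.

\begin{lemma}\label{Slice}
Let $b\in q(V)$, and let $y_1,\dots,y_r$ represent the semisimple $H$-orbits in $q^{-1}(b)$. For every small $\epsilon$ there is an open and closed neighborhood $\omega$ of $b$ such that
$$q^{-1}(\omega)=\bigsqcup_j H\times^{H_{y_j}}\Omega_{y_j}(\epsilon).$$
Moreover, $G_x\subset G_{y_j}$ for $x\in\Omega_{y_j}(\epsilon)$.
\end{lemma}
\begin{proof}
Let $\omega$ consist of the monic polynomials whose roots can be matched with the roots of $b$ at distance $<\epsilon$. For $x\in q^{-1}(\omega)$, let $y(x)$ be obtained from the semisimple part of $x$ by replacing each eigenvalue by the nearest root of $b$. This is a polynomial in $x$, it is defined over $F$, and it depends continuously on $x$.

We claim that $y(x)\in V$. Over $\overline F$ we may assume that the semisimple part of $x$ lies in a fixed Cartan subspace consisting of diagonal matrices. Only finitely many diagonal matrices have characteristic polynomial $b$. For small $\epsilon$, those at distance $<\epsilon$ from the Cartan subspace lie in it. This proves the claim.

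Thus $x\mapsto y(x)$ is an equivariant map onto the set of semisimple elements of $q^{-1}(b)$. This set is a finite union of open $H$-orbits, and the fiber over $y$ is $\Omega_y(\epsilon)$.
\end{proof}

\begin{corollary}\label{SemDes}
Let $y\in V$ be semisimple and let $\Omega=\Omega_y(\epsilon)$ with $\epsilon$ small. Then
$$1_{H\Omega}\,\Ho_i(H,\Sc(V))\cong1_\Omega\,\Ho_i(H_y,\Sc(V_y)).$$
Under this isomorphism the maps $\Phi$ for $G$ and for $G_y$ agree on $\Omega$ up to a positive constant.
\end{corollary}
\begin{proof}
This follows from Shapiro's lemma and its transitivity, since $|\det(\ad x|_{\g/\g_y})|$ is a non-zero constant on $\Omega$.
\end{proof}

Taking $y$ regular, we see that $\Phi(c)$ is locally constant on the regular part of each Cartan subspace. Hence, for $L\in\Le(G)$, an element of $I^i(L)$ is determined by its values on $V_L\cap V^{\rs}$.

\subsection{Parabolic descent}$ $\\
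Let $L\in\Le(G)$, and let $\lambda$ be a cocharacter of $A_L$ with centralizer $L$. Let $\fu\subset\h$ and $V_+\subset V$ be the sums of the positive weight spaces of $\lambda$. For $x\in V_L\cap V^{\rs}$ the operator $\ad x$ interchanges them, so they have the same dimension. Choose bases, and for $x\in V_L$ put $p(x):=\det(\ad x:\fu\to V_+)$.

\begin{lemma}\label{Modulus}
The character $\chi:=\det_{V_+}/\det_\fu$ of $L^\theta$ has finite order, and $p^4$ is a non-zero multiple of $D/D_L$.
\end{lemma}
\begin{proof}
We work over $\overline F$. Let $\fc\subset V_L$ be a Cartan subspace and let $\mathfrak t$ be its centralizer in $\h$. Consider the roots of $\fc\oplus\mathfrak t$. None of them vanishes on $\fc$, so $\theta$ acts on them freely. Let $\alpha$ run over the roots with $\alpha(\lambda)>0$, modulo $\theta$. The vectors $X_\alpha\pm\theta X_\alpha$ form bases of $\fu$ and $V_+$. Hence on $\fc$ we have $p=\mathrm{const}\cdot\prod\alpha$ and $D/D_L=\pm\prod\alpha^4$.

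For each such $\alpha$, the four roots $\pm\alpha,\pm\theta\alpha$ are distinct and have proportional restrictions to $\fc$. Since the pair is nice, no root $\beta$ of $\fl$ is proportional to them on $\fc$. So for each $\beta$ there is $y\in\fc$ with $\beta(y)=0$ and $p(y)\ne0$.

We have $p(gx)=\chi(g)p(x)$ for $g\in L^\theta$. Therefore $d\chi$ vanishes on the stabilizer of any point at which $p\ne0$. It follows that $d\chi$ vanishes on $\mathfrak t$ and on all the vectors $X_\beta+\theta X_\beta$. These span $\fl\cap\h$. Thus $\chi$ is trivial on the identity component of $L^\theta$, and $p$ is invariant under this component. The conjugates of $\fc$ are dense in $V_L$, and the second assertion follows.
\end{proof}

Let $U\subset H$ be the unipotent group with Lie algebra $\fu$, and let $P=H_LU$. The space $H/P$ is compact. By the lemma, $|\det_{V_+}|$ is the character by which $P$ acts on the densities at the base point of $H/P$. Hence integration along $V_+$ defines an $H$-map $\Sc(V)\to\ind_P^H\Sc(V_L)$. We obtain a map
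$$r_L:\Ho_i(H,\Sc(V))\to\Ho_i(P,\Sc(V_L))=\Ho_i(H_L,\Sc(V_L)).$$

\begin{proposition}\label{ParDes}
For a suitable Haar measure on $V_+$ we have $\Phi(r_Lc)=\Phi(c)$ on $V_L\cap V^{\rs}$.
\end{proposition}
\begin{proof}
Let $x\in V_L\cap V^{\rs}$. Then $H_x\subset H_L$, and the orbit map $U\to x+V_+$ is a bijection with constant Jacobian $p(x)$. So after restriction to the orbits of $x$, our $H$-map becomes the map
$$\ind_P^H\ind_{H_x}^P\C\to\ind_P^H\ind_{H_x}^{H_L}\C$$
given by integration over $U$, multiplied by $|p(x)|$ and by a constant independent of $x$.

Integration over $U$ is defined with any smooth $H_x$-module in place of $\C$. It is a morphism of exact functors, and under Shapiro's lemma it induces the identity on $\Ho_0(H_x,\cdot)$. Hence it induces the identity in all degrees. Thus $O_x(r_Lc)=\mathrm{const}\cdot|p(x)|\,O_x(c)$, and we conclude by Lemma \ref{Modulus}.
\end{proof}

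\section{The homology of the Schwartz space}\label{Str}

\subsection{An uncertainty principle}$ $\\
For $L\in\Le(G)$ we have $V_L=Z\oplus(V'\cap\fl)$, and the Killing form of $\g$ is non-degenerate on $V'\cap\fl$. Let $Mp_2$ act on $\Sc(V_L)$ through the Weil representation in the second variable. Then $\Ho_i(H_L,\Sc(V_L))$ is a smooth $Mp_2$-module, and it is also an $\mathcal O$-module. By subsection \ref{Weil}, parabolic descent between any two nested relevant Levi subgroups respects both structures.

\begin{proposition}\label{Unc}
Suppose that $G$ is not a torus. Let $M$ be a subquotient, with respect to both structures, of a finite direct sum of spaces $\Ho_i(H_L,\Sc(V_L))$ with $L\in\Le(G)$. Let $\xi\in M$. Suppose that for every semisimple $y\in V-Z$ we have $1_{H\Omega_y(\epsilon)}\xi=0$ for small $\epsilon$. Then $\xi=0$.
\end{proposition}
\begin{proof}
For $r>0$ let $B_r\subset V$ be the set of $x$ such that all eigenvalues of $\ad x$ have absolute value $<r$. These sets are invariant, open and closed, and their intersection is $Z+\N$.\\\\
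Step 1. $1_{B_r}\xi=\xi$ for all $r$.\\
If $y\in Z$ then $\Omega_y(\epsilon)\subset B_r$ for $\epsilon\le r$. By the assumption and Lemma \ref{Slice}, the element $(1-1_{B_r})\xi$ vanishes over a neighborhood of each point of $q(V)$. It is supported over a compact subset of $q(V)$, so it is zero.\\\\
Step 2. $\xi$ is fixed by $Mp_2$.\\
An upper triangular unipotent element acts by a function that equals $1$ on $B_r$ for small $r$. By Step 1 it fixes $\xi$. The stabilizer of $\xi$ is open, and an open subgroup of $SL_2(F)$ that contains all these elements is the whole group. Since $Mp_2$ is perfect, it fixes $\xi$.\\\\
Step 3. $\xi=0$.\\
Put $M_0:=\varinjlim_{r\to0}1_{B_r}M$. The functor $M\mapsto M_0$ is exact, and $\tau$ acts on $M_0$ because dilations permute the sets $B_r$. This functor sends $\Ho_i(H_L,\Sc(V_L))$ to $\Sc(Z)\otimes\Ho_i(H_L,\Sc(\N_L))$. By Lemma \ref{Orbit}, the eigenvalues of $\tau$ on the finite dimensional second factor have absolute values of the form
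$$|t|^{\dim(V'\cap\fl)-d_L(e)},\qquad e\in\N_L.$$
The exponent is positive. If $L$ is not a torus, this follows from Corollary \ref{Neg}. If $L$ is a torus then $d_L(e)=0$, and $V'\cap\fl\ne0$ since $V_L$ contains a regular element of $\g$.

So $\tau$ has no non-zero fixed vectors in $M_0$. By Step 2, $1_{B_r}\xi=0$ for some $r$. By Step 1, $\xi=0$.
\end{proof}

\subsection{The filtration by cuspidal functions}

\begin{notation}
Let $V^{(k)}$ be the set of $x\in V^{\rs}$ with $\dim A_x=k$. Let $I^i_k(G)\subset I^i(G)$ consist of the functions that vanish on $V^{(l)}$ for all $l>k$. Put
$$M^i_k(G):=\bigoplus_{L\in\Le(G)/H,\ \dim A_L=k}\big(\Lambda^i\fa_L\otimes C(L)\big)^{N_H(L)}.$$
\end{notation}

Each point of $V^{(k)}$ lies in $V_L$ for exactly one relevant $L$ with $\dim A_L=k$, and it is elliptic there. So we may view $M^i_k(G)$ as a space of $H$-equivariant functions on $V^{(k)}$.

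\begin{theorem}\label{Struct}
For every nice pair and all $i,k$:\\
(i) The map $\Phi:\Ho_i(H,\Sc(V))\to I^i(G)$ is an isomorphism.\\
(ii) Restriction to $V^{(k)}$ gives an isomorphism $I^i_k(G)/I^i_{k-1}(G)\cong M^i_k(G)$.
\end{theorem}

For $i=0$, part (i) is the density of regular orbital integrals. For this statement in the group case see \cite{HC}, and in the twisted linear case see \cite{Xue}.

\begin{proof}
We use induction on $\dim G$. If $G$ is a torus then $\Ho_i(H,\Sc(V))=\Lambda^i\fa_G\otimes\Sc(V)$, and both statements hold. Assume that $G$ is not a torus.

(i) Let $\Phi(c)=0$ and let $y\in V-Z$ be semisimple. By Corollary \ref{SemDes} and the induction hypothesis for $G_y$, we have $1_{H\Omega_y(\epsilon)}c=0$ for small $\epsilon$. By Proposition \ref{Unc}, $c=0$.

(ii) By (i) and induction, we may identify $I^i(L)$ with $\Ho_i(H_L,\Sc(V_L))$ for all $L\in\Le(G)$. By Proposition \ref{ParDes}, parabolic descent becomes restriction of functions. The spaces $I^i_k(G)$ and $C(L)$ are intersections of kernels of descent maps, so they are stable under $Mp_2$ and $\mathcal O$.

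Let $\phi\in I^i_k(G)$ and let $\dim A_L=k$. The restriction of $\phi$ to $V_L$ lies in $I^i(L)$ and vanishes at the non-elliptic elements. By Lemma \ref{Contr} it lies in $\Lambda^i\fa_L\otimes C(L)$. We obtain a map
$$\rho:I^i_k(G)\to M^i_k(G)$$
with kernel $I^i_{k-1}(G)$. By the naturality in Lemma \ref{Contr}, it commutes with $Mp_2$ and $\mathcal O$.

We apply Proposition \ref{Unc} to the cokernel of $\rho$. Let $\xi\in M^i_k(G)$, let $y\in V-Z$ be semisimple, and let $\Omega=\Omega_y(\epsilon)$. We have to show that $1_{H\Omega}\xi$ lies in the image of $\rho$ for small $\epsilon$. Let $\xi'$ be the function on $V_y^{(k)}$ that equals $\xi$ on $\Omega$ and vanishes outside $\Omega$. It is $H_y$-equivariant.

We claim that $\xi'\in M^i_k(G_y)$. Let $L'\in\Le(G_y)$ with $\dim A_{L'}=k$, and let $L$ be the centralizer of $A_{L'}$ in $G$. Then $L$ is relevant, $y\in V_L$ and $L_y=L'$. The torus $A_L$ contains $A_{L'}$ and is central in $L'$, so $A_L=A_{L'}$. Hence $\xi|_{V_L}\in\Lambda^i\fa_L\otimes C(L)$. Corollary \ref{SemDes}, applied to $L$ and $y$, shows that $\xi'|_{V_{L'}}\in\Lambda^i\fa_{L'}\otimes C(L')$ for small $\epsilon$. There are finitely many $L'$ up to $H_y$-conjugacy, so one $\epsilon$ serves for all of them. This proves the claim.

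By induction, $\xi'$ is the restriction of some $\phi'\in I^i_k(G_y)$. We may replace $\phi'$ by $1_\Omega\phi'$. By Corollary \ref{SemDes} there is $\phi\in I^i(G)$ that is supported on $H\Omega$ and equals $\phi'$ on $\Omega$. The tori $A_x$ for $G$ and for $G_y$ coincide on $\Omega$. Hence $\phi\in I^i_k(G)$ and $\rho(\phi)=1_{H\Omega}\xi$.
\end{proof}

We now apply the exact functor $\varinjlim_{\epsilon\to0}1_{\Omega_0(\epsilon)}$. It sends $\Ho_i(H_L,\Sc(V_L))$ to $\Ho_i(H_L,\Sc(\N_L))$. It sends $C(L)$ to a $T$-stable subspace
$$P_L\subset\Ho_0(H_L,\Sc(\N_L)).$$
This subspace does not change when $L$ is replaced by $L/A$ with $A\subset A_L$, since neither the orbits nor the notion of ellipticity change.

\begin{corollary}\label{Stalk}
The space $\Ho_i(H,\Sc(\N))$ has a finite filtration whose associated graded space is
$$\bigoplus_{L\in\Le(G)/H}\big(\Lambda^i\fa_L\otimes P_L\big)^{N_H(L)}.$$
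This description is compatible with the automorphisms of the pair. The operator $T$ acts on the summand of $L$ as $|t|^{\dim V_L-\dim V}\,(1\otimes T)$.
\end{corollary}
\begin{proof}
Only the last assertion remains to be checked. It follows from $r_L\circ T=|t|^{-2\dim V_+}\,T\circ r_L$ and $2\dim V_+=\dim V-\dim V_L$.
\end{proof}

\begin{remark}
By Theorem \ref{Struct}(i), the space of germs at $0$ of regular orbital integrals is dual to $J$. So Theorem \ref{ThmNice} also gives the number of linearly independent Shalika germs of a nice pair.
\end{remark}

\section{Computation for linear and orthogonal pairs}\label{Comp}

\subsection{The pair $(GL_{2m},GL_m\times GL_m)$}

\begin{proposition}\label{GLnn}
For this pair, $\dim J$ is the number of bipartitions of $m$.
\end{proposition}
\begin{proof}
The pair is nice, and $V$ is the space of odd operators on a $\mathbb Z/2\mathbb Z$-graded space of dimension $(m,m)$. The relevant Levi subgroups correspond to the decompositions of this space into graded subspaces of dimensions $(m_j,m_j)$. A nilpotent orbit is given by a collection of Jordan blocks, each marked by the parity of its generator. By Theorem \ref{ThmNice},
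$$\dim J=\sum_{e\in\N/H}w(e),\qquad w(e):=\sum_\sigma(-1)^{|\sigma|}\ep\big((H_\sigma)_e/A_\sigma\big),$$
where $\sigma$ runs over the chains with $e\in V_{L_\sigma}$, modulo $H_e$. For each such $\sigma$, the decomposition that defines $L_\sigma$ can be refined to a decomposition into graded Jordan blocks of $e$.\\\\
Case 1. $e$ has a block of odd size.\\
The character $|\det g_1|/|\det g_2|$ of $H$ is trivial on $A_\sigma$. It is non-trivial on $(H_\sigma)_e$, as one sees by scaling a block of odd size. By Remark \ref{EPex}, $w(e)=0$.\\\\
Case 2. All the blocks of $e$ have even size.\\
Choose the triple in the Lie algebra $\fl_\sigma$ of $L_\sigma$. All the weights of $h$ on $\g$ are even. On the part of weight $j$ of $\h_e\cap\fl_\sigma$, the form $\tr(x\cdot(\ad f)^jy)$ is therefore non-degenerate. It is invariant under the centralizer of the triple, so $(H_\sigma)_e$ is unimodular.

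Every decomposition into Jordan blocks defines a relevant Levi subgroup $L$. Call such subgroups minimal. The tori $A_L$, for minimal $L\subset L_\sigma$, are maximal $F$-split tori of $(H_\sigma)_e$, and they are conjugate by the Krull--Schmidt theorem. Hence
$$\ep\big((H_\sigma)_e/A_\sigma\big)=\sum_i(-1)^i\dim\big(\Lambda^i(\fa_L/\fa_{L_0})\big)^{(H_\sigma)_e\cap N_H(L)}.$$
So $w(e)$ is a sum over the $H_e$-classes of pairs $(\sigma,L)$ with $L\subset L_\sigma$ minimal. The involution from the proof of Theorem \ref{ThmNice} cancels all the terms except the one with $\sigma=(L)$. Thus $w(e)=1$.

The orbits in Case 2 correspond to the bipartitions of $m$: halve the sizes, and sort the blocks by the parity of the generator.
\end{proof}

\subsection{Singular pencils}\label{Pencils}$ $\\
For the remaining pairs we pass to a space of pencils of linear maps, and discard the singular pencils by the following lemma.

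\begin{lemma}\label{Weights}
Let a reductive group with group of $F$-points $K$ act on a smooth variety $X$. Let $\mathcal E$ be the bundle of half-densities, tensored with an equivariant line bundle $\mathcal E'$. Let $\lambda$ be a cocharacter that fixes $x\in X(F)$, and suppose that $\lambda(z)$ acts on $\mathcal E'_x$ by a scalar of absolute value $|z|^\mu$. Suppose that the weights of $\lambda$ are $\ge0$ on $\fk_x$ and $\le0$ on the normal space $N$ to $Kx$. Denote the weight spaces by a subscript $j$. If
$$\mu+\frac12\sum_j|j|\big(\dim(T_xX)_j-\dim\fk_j\big)\ne0,$$
then $\Ho_*(K,\Sc(Kx,\mathcal E))=0$.
\end{lemma}
\begin{proof}
By Shapiro's lemma this homology is $\Ho_*(K_x,\nu)$, where $\nu=\mathcal E_x\otimes|\det_{\fk/\fk_x}|$. Write $\operatorname{wt}$ for the sum of the weights of $\lambda$. Since $\operatorname{wt}\fk=0$, we have $|\nu(\lambda(z))|=|z|^c$ with
$$c=\mu-\tfrac12\operatorname{wt}T_xX+\operatorname{wt}(\fk/\fk_x)=\mu-\tfrac12(\operatorname{wt}\fk_x+\operatorname{wt}N).$$
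For $j>0$ we have $\dim(\fk_x)_j=\dim\fk_j-\dim(T_xX)_j$. For $j<0$ we have $\dim N_j=\dim(T_xX)_j-\dim\fk_j$. So $c$ is the number in the statement, and Lemma \ref{HomGr}(i) applies.
\end{proof}

A \textbf{pencil} is a pair of linear maps $x_1,x_2:U\to W$, that is, a representation of the Kronecker quiver. Its \textbf{index} is $\dim U-\dim W$. We recall the following facts from \cite{DR}. Every pencil is a direct sum $M=M_{-1}\oplus M_0\oplus M_1$, where $M_j$ is a sum of indecomposable pencils of index $j$. For $i<j$ we have $\Hom(M_j,M_i)=0$ and $\Ext^1(M_i,M_j)=0$.

Let $\lambda(z)$ act on $M_j$ by $z^j$. Then the weights of $\lambda$ are $\ge0$ on $\End M$ and $\le0$ on $\Ext^1(M,M)$.

If $\dim U=\dim W$, the pencil is called \textbf{regular} if the binary form $\det(a_1x_1+a_2x_2)$ is non-zero, and \textbf{singular} otherwise. For a singular pencil, $M_{\pm1}$ has index $\pm k$ with $k>0$.

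\subsection{The pair $(GL(W\oplus E),GL(W)\times GL(E))$}$ $\\
Let $m=\dim W\le n=\dim E$. Here $V=\Hom(W,E)\oplus\Hom(E,W)$. Fourier transform in the first variable identifies $\Sc(V)$ with the space of compactly supported half-densities on $\Hom(E,W^2)$. So the action of $GL(W)$ extends to $GL(W^2)$. A unipotent subgroup $\End W\subset GL(W^2)$ acts on $\Sc(V)$ by the functions $\psi(\tr(b\,yx))$, where $(x,y)\in V$ and $b\in\End W$.

Let $I(s)$ be the representation of $GL(W^2)$ on half-densities on the Grassmannian of $m$-dimensional subspaces $U\subset W^2$, twisted by $(|\det_U|/|\det_{W^2/U}|)^{s/2}$. We use the following form of Rallis' theorem, see \cite[Chapter 3]{MVW} and the split case of \cite{KS}.

\begin{theorem}\label{RalGL}
For $n\ge m$, the space of coinvariants $\Sc(V)_{GL(E)}$ is isomorphic to $I(n-m)$.
\end{theorem}

\begin{proposition}\label{GLmn}
For fixed $m$, $\dim J$ is the same for all $n\ge m$.
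\end{proposition}
\begin{proof}
Let $\pi$ be a smooth representation of $GL(W)\ltimes\End W$. By Fourier transform it is a module over the locally constant functions on $\End W$. Let $1_r$ be the characteristic function of the set of operators whose eigenvalues have absolute value $<r$, and put
$$\mathcal J(\pi):=\varinjlim_{r\to0}1_r\,\pi_{GL(W)}.$$
An element $(x,y)\in V$ is nilpotent exactly when $yx$ is. So by Theorem \ref{RalGL}, $J$ is dual to $\mathcal J(I(n-m))$. We will show that $\dim\mathcal J(I(s))$ is constant for $s\ge0$.

From now on take $\dim E=m$, and let $X=\Hom(E,W^2)$ be the space of pencils. Let $R=\C[z,z^{-1}]$. Let $H=GL(W)\times GL(E)$ act on $R$ by the character $z^{\operatorname{val}(\det_E/\det_W)}$. Fix $s\ge0$, and let $\mathfrak m\subset R$ be the maximal ideal at which this character becomes $|\det_E/\det_W|^s$.\\\\
Step 1. Singular pencils have no homology with coefficients in $R/\mathfrak m^l$.\\
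It is enough to take $l=1$. At a singular pencil $M$ the stabilizer has Lie algebra $\End M$, and the normal space is $\Ext^1(M,M)$. Apply Lemma \ref{Weights} with $\lambda$ as in subsection \ref{Pencils}. We have $\mu=2ks$.

Two distinct summands $M_i$, $M_j$, of dimensions $(a,b)$ and $(a',b')$, contribute $2(ab'+a'b)$ to $\dim X$ and $2(aa'+bb')$ to $\dim\h$, in the weights $\pm(i-j)$. The difference is $-2(a-b)(a'-b')$. It is non-zero only for the summands $M_{-1}$ and $M_1$. So the number in Lemma \ref{Weights} is $2ks+2k^2>0$.

By Lemma \ref{Loc}, the coinvariants $(\Sc(V)\otimes R/\mathfrak m^l)_H$ do not change if $X$ is replaced by an invariant Zariski open subset that contains the regular pencils.\\\\
Step 2. These coinvariants form a projective $R/\mathfrak m^l$-module.\\
The determinant form defines an invariant map from the regular pencils to $\mathbb P^m(F)$. Divide $\mathbb P^m(F)$ into finitely many open and closed sets, such that the forms in each set do not vanish at some fixed point of $\mathbb P^1(F)$. The pencils that are invertible at a fixed point form the $H$-space $H\times^{GL(W)}\End W$, where $GL(W)$ is embedded diagonally. Our character is trivial on the diagonal. Hence the coinvariants for this chart form the free module $\Sc(\End W)_{GL(W)}\otimes R/\mathfrak m^l$. By Step 1, our module is a finite sum of direct summands of such modules.\\\\
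Step 3. Conclusion.\\
The $R$-module $Q:=(\Sc(\N)\otimes R)_H$ is finitely generated, because $\N$ has finitely many orbits. The quotient $Q/\mathfrak m^lQ$ is a direct limit of direct summands of the module in Step 2. So it is flat over $R/\mathfrak m^l$ for every $l$. Hence $Q$ has no $\mathfrak m$-torsion, and $\dim Q/\mathfrak mQ$ equals the rank of $Q$.

Finally, apply Step 1 to the set of injective maps $E\to W^2$. The group $GL(E)$ acts freely on it, the quotient is the Grassmannian, and the $GL(E)$-coinvariants with coefficients in $R/\mathfrak m$ form the representation $I(s)$. The inclusion of this set in $X$ commutes with $GL(W^2)$, and therefore with the operators $1_r$. Hence $\mathcal J(I(s))\cong Q/\mathfrak mQ$, and its dimension does not depend on $s$.
\end{proof}

\subsection{The pair $(O(W\oplus E),O(W)\times O(E))$}$ $\\
Let $m=\dim W$ and $n=\dim E$. Here $V=W\otimes E$. The metaplectic cover of $Sp(W\otimes F^2)$ acts on $\Sc(V)$ by the Weil representation. Put $R(E):=\Sc(V)_{O(E)}$ and $s:=(n-m-1)/2$.

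Evaluation at $0$ is an eigenfunctional for the stabilizer of a Lagrangian $W\otimes\ell_0$, where $\ell_0\subset F^2$ is a line. It gives a map from $R(E)$ to a degenerate principal series, which we denote by $I_E$. We use the following results of Rallis, Kudla--Rallis and Sweet. See \cite{Ral,KuR}, and \cite[\S5.1]{SZ} or \cite[Proposition 5.2]{GQT} for statements that include odd $n$.

\begin{theorem}\label{KR}
For $n\ge m+2$ there is an exact sequence
$$0\to R(E)\to I_E\to R(E')\to0.$$
Here $E'$ has dimension $2m+2-n$, has the same discriminant character as $E$, and lies in the other Witt tower. If there is no such space, $R(E')$ is understood to be $0$.
\end{theorem}

The cover of $O(W)$ acts on $\Sc(W\otimes E)$ and on $\Sc(W\otimes E')$ by the linear action times one and the same unitary character. We divide by this character. Then $I_E$ is the space of sections of an $O(W)$-equivariant line bundle $\mathcal E$ on the variety $X$ of Lagrangians $U\subset W\otimes F^2$. Up to a unitary factor, $\mathcal E$ is the bundle of half-densities twisted by $|\det_U|^s$. The group $O(W)$ acts trivially on its fiber at $W\otimes\ell_0$.

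\begin{lemma}\label{DPS}
If $s\ge0$ then $\Ho_i(O(W),I_E)=0$ for $i>0$.
\end{lemma}
\begin{proof}
A Lagrangian $U$ defines a pencil $M$, given by the two projections $U\to W$. By the long exact sequence it is enough to treat the regular and the singular Lagrangians separately.\\\\
Case 1. Regular Lagrangians.\\
For a line $\ell\ne\ell_0$, consider the Lagrangians transversal to $W\otimes\ell$. They form one free orbit of a unipotent group normalized by $O(W)$, and this orbit contains $W\otimes\ell_0$. So this chart is the space of self-adjoint operators on $W$, and $\mathcal E$ is equivariantly trivial on it. The pair $(GL(W),O(W))$ is split, so all its spaces $\fa_x$ vanish. By Theorem \ref{Struct}(i) the chart has no homology in positive degrees.

As in Step 2 above, the determinant form divides the regular locus into finitely many invariant pieces, each of them open and closed in such a chart. Hence the regular locus has no homology in positive degrees.\\\\
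Case 2. Singular Lagrangians.\\
Since $U=U^\perp$, the algebra $\End M=\{a\in\End W\,|\,aU\subset U\}$ is stable under taking adjoints. By \cite{Taf}, its radical has a semisimple complement that is also stable. The central idempotents of this complement give a decomposition $M=M_{-1}\oplus M_0\oplus M_1$.

If $\varepsilon\in\End M$ is an idempotent, then $\varepsilon^*W$ is dual to $\varepsilon W$, and $\varepsilon^*U$ is the annihilator of $\varepsilon U$ in $\varepsilon^*W\otimes F^2$. So the pencils $\varepsilon M$ and $\varepsilon^*M$ have opposite indices. Hence taking adjoints interchanges the projectors onto $M_1$ and $M_{-1}$, and the cocharacter $\lambda$ of subsection \ref{Pencils} takes values in $O(W)$.

The map $\End W\to\Hom(U,W^2/U)$ has kernel $\End M$ and cokernel $\Ext^1(M,M)$. The map $\mathfrak o(W)\to T_UX=\operatorname{Sym}^2U^*$ is a direct summand of it. So the assumptions of Lemma \ref{Weights} on the weights hold. The weights $-1,0,1$ have multiplicities $a,b,a$ on $W$, and $a-k,b,a+k$ on $U$, with $k>0$. Therefore $\mu=2ks$, and
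$$\sum_j|j|\dim\mathfrak o(W)_j=2ab+2a(a-1),\qquad\sum_j|j|\dim(T_UX)_j=2ab+2(a^2+k^2+a).$$
The number in Lemma \ref{Weights} is $2ks+2a+k^2>0$. By Lemma \ref{Loc}, the singular locus has no homology.
\end{proof}

\begin{proposition}\label{OVan}
Let $H=O(W)\times O(E)$. Then $\Ho_i(H,\Sc(V))=0$ and $\Ho_i(H,\Sc(\N))=0$ for all $i>0$.
\end{proposition}
\begin{proof}
The second statement follows from the first, since $\Sc(\N)$ is a direct limit of direct summands of $\Sc(V)$.

The stabilizer in $O(E)$ of a point of $V$ is the pointwise stabilizer of a subspace of $E$. Its reductive quotient is a full orthogonal group. By Remark \ref{EPex} and Lemma \ref{Loc}, $\Ho_i(O(E),\Sc(V))=0$ for $i>0$. Hence, for all $W$ and $E$,
$$\Ho_i(H,\Sc(V))\cong\Ho_i(O(W),R(E)).$$

We use induction on $m+n$. By symmetry we may assume that $m\le n$. If $m=0$, the assertion follows from Remark \ref{EPex}. If $m>0$ and $n\le m+1$, then $SO(W\oplus E)$ and its subgroup $S(O(W)\times O(E))$ form a split pair. This subgroup has index $2$ in $H$, so the assertion follows from Theorem \ref{Struct}(i).

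If $n\ge m+2$, Theorem \ref{KR} gives an exact sequence
$$\Ho_{i+1}(O(W),R(E'))\to\Ho_i(O(W),R(E))\to\Ho_i(O(W),I_E).$$
The first term vanishes by induction, since $\dim E'<n$. The last term vanishes by Lemma \ref{DPS}.
\end{proof}

\begin{thebibliography}{MVW}

\bibitem[Aiz]{Aiz} A. Aizenbud, \emph{A partial analog of the integrability theorem for distributions on $p$-adic spaces and applications}, Israel J. Math. 193 (2013). arXiv:0811.2768.

\bibitem[AG1]{AG1} A. Aizenbud, D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, Duke Math. J. 149 (2009).

\bibitem[AG2]{AG2} A. Aizenbud, D. Gourevitch, \emph{Some regular symmetric pairs}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Art]{Art} J. Arthur, \emph{On local character relations}, Selecta Math. 2 (1996).

\bibitem[BB]{BB} P. Blanc, J.-L. Brylinski, \emph{Cyclic homology and the Selberg principle}, J. Funct. Anal. 109 (1992).

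\bibitem[Cas]{Cas} W. Casselman, \emph{A new nonunitarity argument for $p$-adic representations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

\bibitem[DR]{DR} V. Dlab, C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173 (1976).

\bibitem[Fli]{Fli} Y. Flicker, \emph{Orbital integrals on symmetric spaces and spherical characters}, J. Algebra 184 (1996).

\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu, S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014). arXiv:1207.4709.

\bibitem[Guo]{Guo} J. Guo, \emph{Spherical characters on certain $p$-adic symmetric spaces}, preprint, Max-Planck-Institut f\"ur Mathematik (1998).

\bibitem[HC]{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, University Lecture Series 16, Amer. Math. Soc. (1999).

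\bibitem[JR]{JR} H. Jacquet, S. Rallis, \emph{Uniqueness of linear periods}, Compositio Math. 102 (1996).

\bibitem[KoR]{KoR} B. Kostant, S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).

\bibitem[KuR]{KuR} S. Kudla, S. Rallis, \emph{Ramified degenerate principal series representations for $Sp(n)$}, Israel J. Math. 78 (1992).

\bibitem[KS]{KS} S. Kudla, W. J. Sweet, \emph{Degenerate principal series representations for $U(n,n)$}, Israel J. Math. 98 (1997).

\bibitem[LS]{LS} T. Levasseur, J. T. Stafford, \emph{Invariant differential operators on the tangent space of some symmetric spaces}, Ann. Inst. Fourier 49 (1999).

\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras, J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer (1987).

\bibitem[RR]{RR} C. Rader, S. Rallis, \emph{Spherical characters on $p$-adic symmetric spaces}, Amer. J. Math. 118 (1996).

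\bibitem[Ral]{Ral} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984).

\bibitem[RS]{RS} S. Rallis, G. Schiffmann, \emph{Multiplicity one conjectures}, arXiv:0705.2168.

\bibitem[Rao]{Rao} R. Ranga Rao, \emph{Orbital integrals in reductive groups}, Ann. of Math. 96 (1972).

\bibitem[Sek]{Sek} J. Sekiguchi, \emph{Invariant spherical hyperfunctions on the tangent space of a symmetric space}, Adv. Stud. Pure Math. 6 (1985).

\bibitem[SZ]{SZ} B. Sun, C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015). arXiv:1204.2969.

\bibitem[Taf]{Taf} E. J. Taft, \emph{Invariant Wedderburn factors}, Illinois J. Math. 1 (1957).

\bibitem[Xue]{Xue} H. Xue, \emph{Orbital integrals on $GL_n\times GL_n\backslash GL_{2n}$}, Canad. J. Math. 74 (2022).

\end{thebibliography}

\end{document}
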